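# A direct proof of the determinant formula for polyhedral surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kokotov's formula for the determinant of the Laplacian on a compact flat surface with arbitrary cone angles. We deform the surface while keeping neighbourhoods of the cone points fixed. The logarithmic derivative of each side of the formula is then an integral over the smooth part of the surface, and the two integrals agree. The Kokotov–Korotkin formula for translation surfaces, which earlier proofs assume, is proved along the way.

## 1. The theorem and its earlier proofs

Let $X$ be a compact Riemann surface of genus $g\ge1$ with a canonical homology basis $\mathbf a_\alpha,\mathbf b_\alpha$. Let $v=(v_1,\dots,v_g)^T$ be the normalized holomorphic differentials, $B$ the period matrix, and $Y=\operatorname{Im}B$. Let $\theta$ be the theta function, with partial derivatives $\theta_\alpha,\theta_{\alpha\beta},\dots$, and let $E$ be the prime form. Let $\mathcal A$ be the Abel map and $K$ the vector of Riemann constants for some base point. Put $K^P=K+(g-1)\mathcal A(P)$.

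Fix real numbers $b_1,\dots,b_N>-1$ with sum $2g-2$. Let $m$ be a conformal flat metric on $X$ with cone angles $2\pi(b_k+1)$ at points $P_k$. Write $A$ for its area, $\Delta\ge0$ for its Friedrichs Laplacian, and
$$\det\Delta=e^{-\zeta'(0)},\qquad \zeta(s)=\sum_{\lambda_j>0}\lambda_j^{-s}.$$

Let $w$ be a holomorphic differential with simple zeros $Q_1,\dots,Q_{2g-2}$ distinct from the $P_k$. For $g=1$ take $w=v$. There are *distinguished* local parameters $x_k$ at $P_k$ and $y_l$ at $Q_l$ in which
$$m=|x_k|^{2b_k}|dx_k|^2,\quad w=f_k(x_k)\,dx_k;\qquad\quad w=y_l\,dy_l,\quad m=|g_l(y_l)\,dy_l|^2,$$
with $f_k,g_l$ holomorphic. Put $\mathbf f_k=f_k(0)$ and $\mathbf g_l=g_l(0)$. Unless stated otherwise, tensors are evaluated in $y_l$ at $Q_l$ and in $z=\int w$ elsewhere.

For $g\ge2$, call a fundamental polygon *admissible* if $\sum_l\mathcal A(Q_l)+2K=0$ in it. This sum is always a lattice vector, and it can be made zero by moving the sides of the polygon across $Q_1$. In an admissible polygon define
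$$\mathcal C(P)=\frac{\sum\theta_{\alpha_1\dots\alpha_g}(K^P)\,v_{\alpha_1}(P)\cdots v_{\alpha_g}(P)}{\det\big(v_\beta^{(\alpha-1)}(P)\big)},\qquad 
\mathcal F=w(P)^{\frac{g-1}2}\,\mathcal C(P)\prod_lE(P,Q_l)^{\frac{1-g}2},$$
$$\tau=\mathcal F^{2/3}\prod_{l<l'}E(Q_l,Q_{l'})^{1/6}.$$
The proof will show that $|\tau|$ depends on neither $P$ nor the polygon. For $g=1$ put $\tau=\eta(B)^2$, where $\eta$ is Dedekind's function.

**Theorem** (Kokotov [Ko]). *There is a constant $C$, depending only on $b_1,\dots,b_N$, such that*
$$\det\Delta=C\,A\,\det Y\;|\tau|^2\;\frac{\prod_l|\mathbf g_l|^{1/6}}{\prod_k|\mathbf f_k|^{b_k/6}}.\tag{1}$$

In [Ko] the prime forms in $\tau$ are evaluated in $y_l/\sqrt2$. This only changes $C$ by a factor depending on $g$.

### Earlier proofs

The proof in [Ko] has two stages.

The first is the theorem of Kokotov and Korotkin [KK] for $m=|w|^2$, or of Ray and Singer [RS] in genus one. The paper [KK] develops variational formulas in period coordinates, both for spectral quantities on a conical surface and for the ingredients of $\tau$.

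The second stage compares $m$ with $|w|^2$. It uses the heat kernel of a cone, a conical version of the Burghelea–Friedlander–Kappeler gluing formula, Polyakov's formula, and a reciprocity lemma for three metrics.

Later work improved the second stage. Kalvin [Ka] extended it to curved metrics and found the dependence of $C$ on the angles, using gluing and the determinant of a finite cone. Korikov and Kokotov [KoK] avoided gluing by varying the cone points in a fixed conformal class and analysing the resolvent at the vertices. Both rely on [KK] for the dependence on the moduli of $X$. One could instead take that dependence from the bosonization theorem [ABMNV, F2], which is itself a substantial result.

### What is new

The contribution is a proof of all of (1), including the dependence on moduli, from three short first-variation computations along one path. It uses no gluing, anomaly or bosonization formula, no heat kernel of a cone, no eigenfunction asymptotics at a vertex, and no previously known determinant. The analytic inputs are Weyl's law on a smooth surface, first-order perturbation of eigenvalues, and interior regularity for the Euclidean heat equation. The theta-function inputs are the classical facts listed in §2.

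The individual ideas have precedents.

- Moving cone points by cut-off diffeomorphisms is used for branched covers in [HKK] and [L].
- Expressing the variation of a determinant through a regularized Green function goes back to Quillen [Q]; see also [F2].
- Lemma 2 consists of Rauch-type formulas [R, F2].
- The quantity $Z$ and the kernel identity (11) are versions of formulas of Fay [F1, F2]. Expanding that kernel on the diagonal is the stress-tensor argument of chiral bosonization [VV].

Each of these is proved below in the form needed.

## 2. Set-up

### Classical facts

The following can be found in [F1, Ch. I–II] and [M].

**(a)** The prime form is a $(-\frac12,-\frac12)$-differential that vanishes only on the diagonal. Put $W=d_xd_{x'}\log E$. In a local parameter, with $h=x'-x$,
$$E(x,x')=h\Big(1-\frac{S(x)}{12}h^2+O(h^3)\Big),\qquad W(x,x')=\frac1{h^2}+\frac{S(x)}6+O(h).$$
Under a change of parameter, $S(z)=S(\xi)\,\xi'(z)^2+\{\xi,z\}$, where the braces denote the Schwarzian derivative. For $a,a'$ in a fundamental polygon, $W(\cdot,a)$ and $d\log\big(E(a,\cdot)/E(a',\cdot)\big)$ have zero $\mathbf a$-periods.

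**(b)** The function $\theta(e)$ is $\mathbb Z^g$-periodic. It gains the factor $\exp(-\pi iB_{\alpha\alpha}-2\pi ie_\alpha)$ when the $\alpha$-th column of $B$ is added to $e$. Up to sign, $E(x,x')$ has the same multipliers as $\theta(\mathcal A(x')-\mathcal A(x))$. A variation $\delta B$ changes $\theta$ by $\frac1{4\pi i}\sum\theta_{\alpha\beta}\,\delta B_{\alpha\beta}$.

**(c)** (Riemann.) If $\deg D=g-1$, then $\theta(\mathcal A(D)+K)=0$ exactly when $D$ is equivalent to an effective divisor. If $D$ is effective of degree $g$, then $x\mapsto\theta(\mathcal A(x)-\mathcal A(D)-K)$ either vanishes identically or has divisor $D$. Canonical divisors have Abel image $-2K$ modulo the lattice.

Put $q(e)=(\operatorname{Im}e)^TY^{-1}\operatorname{Im}e$. By (b), the norms
$$\|\theta\|(e)=|\theta(e)|\exp(-\pi q(e)),\qquad \|E\|(x,x')=|E(x,x')|\exp\big(-\pi q(\mathcal A(x')-\mathcal A(x))\big)$$
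are single-valued.

A *flat coordinate* for $m$ is a local parameter $\xi$ with $m=|d\xi|^2$. Flat coordinates differ by affine maps, so $S_m=S(\xi)\,d\xi^2$ is a quadratic differential away from the $P_k$. Likewise put $S_w=S(z)\,dz^2$.

### A substitute for $\tau$

Let $g\ge2$. Choose distinct points $p_0,p_1,\dots,p_g$, different from the $P_k$ and $Q_l$, such that the matrix $M=(v_\alpha(p_\beta))_{\alpha,\beta=1}^g$ is invertible. Write
$$\sum_in_ia_i=p_1+\dots+p_g-p_0-\tfrac12\sum_lQ_l,\qquad e=\mathcal A(p_1+\dots+p_g-p_0)+K.$$
Thus the $a_i$ are the points $p_\beta$ and $Q_l$, and their weights satisfy $\sum n_i=0$. By Riemann–Roch and (c), $\theta(e)\neq0$. Define
$$Z=\frac{\|\theta\|(e)\prod_{i<j}\|E\|(a_i,a_j)^{n_in_j}}{|\det M|}.$$

This definition involves no polygon. In an admissible polygon we have $e=\sum n_i\mathcal A(a_i)$, so $\sum_{i<j}n_in_j\,q(\mathcal A(a_i)-\mathcal A(a_j))=-q(e)$. The exponential factors then cancel:
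$$Z=\Big|\frac{\theta(e)\,\Pi}{\det M}\Big|,\qquad \Pi=\prod_{i<j}E(a_i,a_j)^{n_in_j}.\tag{2}$$

For $g=1$ we use no points $p_\beta$ and set $Z=|\eta(B)|^3$.

We first prove (1) with $Z^{4/3}$ in place of $|\tau|^2$. At the end we let the $p_\beta$ coalesce.

### Freezing the special points

A *configuration* is a surface $X$ with its homology basis, together with $m$, $w$ and the points $p_\beta$. Its *special points* are the $P_k$, $Q_l$ and $p_\beta$. They carry the local parameters $x_k$, $y_l$ and $\int_{p_\beta}w$.

**Lemma 1.** *Any two configurations with the same $b_1,\dots,b_N$ are joined by a smooth path. Along any smooth path, with parameter $u$, the surfaces can be identified with one smooth surface so that the special points, and the local parameters near them, do not depend on $u$.*

*Proof.* Over Teichmüller space, take the fibre product of the bundle of holomorphic differentials with $N+g+1$ copies of the universal curve. For $g=1$, take just $N$ copies of the universal curve. This is a connected complex manifold. Our conditions on $(X,w,P_k,p_\beta)$ remove a proper analytic subset, so what remains is connected. Every canonical homology basis comes from a Teichmüller marking.

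Write $m=e^{2\varphi}|w|^2$. The function $\varphi$ is harmonic with prescribed logarithmic singularities, so
$$\varphi=\text{const}+\sum_kb_k\log\|E\|(\cdot,P_k)-\sum_l\log\|E\|(\cdot,Q_l).$$
Indeed, the right side has the same singularities, and it is a harmonic function elsewhere because its coefficients sum to zero. Interpolating the constant gives a smooth path of metrics.

The local parameters can be chosen smoothly in $u$. If $m=|t^b\sum c_nt^n\,dt|^2$ near a cone point, take
$$x=t\Big(\sum_{n\ge0}\frac{b+1}{n+b+1}\,c_nt^n\Big)^{1/(b+1)}.$$
The same formula with $b=1$, applied to $w$, gives $y_l$.

Finally, use a partition of unity to lift $\partial_u$ to a vector field on the total space that annihilates these parameters near the special points. Its flow is the required identification. ∎

From now on paths are trivialized in this way, and $\delta$ denotes $\partial_u$ at an arbitrary point of the path. Then $\delta m=0$ near the $P_k$, and $\delta w=0$ near the $Q_l$ and $p_\beta$.

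Let $\mu$ be the Beltrami differential of the variation. For any family $\chi$ of $(1,0)$-forms, the $(0,1)$-part of $\delta\chi$ is $\mu\chi$. By Lemma 1, **$\mu$ vanishes near all special points.** For a quadratic differential $T$ put
$$\langle\mu,T\rangle=\int_X\mu\,T\,d^2z,\qquad d^2z=\tfrac1{2i}\,d\bar z\wedge dz.$$
The integrand does not depend on the local parameter.

**Lemma 2.** *We have*
$$\delta B_{\alpha\beta}=-2i\langle\mu,v_\alpha v_\beta\rangle.\tag{3}$$
*For $g\ge2$, fix an admissible polygon and put $\omega=\sum_in_i\,d\log E(a_i,\cdot)$. Then*
$$\delta v(p_\beta)=-\frac1\pi\langle\mu,vW(\cdot,p_\beta)\rangle,\qquad 
\delta e=-\frac1\pi\langle\mu,v\omega\rangle,\qquad 
\delta\log\Pi=-\frac1{2\pi}\langle\mu,\omega^2\rangle.\tag{4}$$

*Proof.* The polygon stays admissible as $u$ varies, by continuity. Let $\chi$ be $v_\alpha$ or $\omega$. The poles, residues and $\mathbf a$-periods of $\chi$ do not depend on $u$. So $\delta\chi$ is a smooth closed form with zero $\mathbf a$-periods. In the polygon $\delta\chi=dF$, where $F$ is holomorphic near the special points.

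Let $\kappa$ be a meromorphic differential with poles only at special points. Stokes' theorem gives the bilinear relation
$$2i\langle\mu,\chi\kappa\rangle=\int_X\delta\chi\wedge\kappa=-\sum_\gamma\oint_{\mathbf b_\gamma}\delta\chi\oint_{\mathbf a_\gamma}\kappa-2\pi i\sum\operatorname{Res}(F\kappa).$$
Taking $\chi=v_\alpha$ and $\kappa=v_\beta,\ W(\cdot,p_\beta),\ \omega$ gives the first three formulas.

For the last, take $\chi=\kappa=\omega$ and $F=\delta\sum_jn_j\log E(a_j,\cdot)$. The local parameter at $a_i$ is fixed, so by (a) the term $j=i$ vanishes at $a_i$. Hence
$$\sum\operatorname{Res}(F\omega)=\sum_in_iF(a_i)=\sum_{i\ne j}n_in_j\,\delta\log E(a_j,a_i)=2\,\delta\log\Pi.\qquad∎$$

## 3. Variation of the determinant

**Proposition 1.** *For a smooth family of flat conical metrics that is constant near the cone points,*
$$\delta\log\frac{\det\Delta}{A\det Y}=\frac1{3\pi}\operatorname{Re}\langle\mu,S_m\rangle.$$

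*Proof.* **Step 1: the heat trace.** The cone metric $dr^2+(b+1)^2r^2d\vartheta^2$ is bi-Lipschitz to the Euclidean one, and points have zero capacity. So the form domain of $\Delta$ is the Sobolev space $H^1$ of a smooth closed surface, and it does not depend on $u$. By min–max and Weyl's law, the spectrum is $0=\lambda_0<\lambda_1\le\cdots$ with $\lambda_j\asymp j$. Min–max also gives, locally in $u$ and uniformly in $j$,
$$|\lambda_j(u)-\lambda_j(u')|\le \mathrm{const}\cdot|u-u'|\,\lambda_j(u).\tag{5}$$

Suppose that we differentiate at $u=0$, and let $\xi$ be a flat coordinate for $m_0$. Write $m_u=e^{\rho_u}|d\xi+\mu_u\,d\bar\xi|^2$, so that $\mu=\delta\mu_u$, and put $\rho=\delta\rho_u$. Then $\delta(dA)=\rho\,dA$. The Dirichlet integral of a real function $\psi$ is
$$\mathcal D_u(\psi)=4\int\frac{|\psi_{\bar\xi}-\mu_u\psi_\xi|^2}{1-|\mu_u|^2}\,d^2\xi,\qquad\text{so}\qquad \delta\mathcal D(\psi)=-8\operatorname{Re}\langle\mu,\psi_\xi^2\rangle.$$

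The operators $(\Delta_u+1)^{-1}$ form a norm-smooth family of compact operators on $H^1$, so first-order perturbation theory [Kat] applies. It says that the sum of the eigenvalues issuing from an eigenvalue $\lambda$ has derivative
$$\sum_\psi\Big(-8\operatorname{Re}\langle\mu,\psi_\xi^2\rangle-\lambda\int\rho\,\psi^2\,dA\Big),$$
where $\psi$ runs over a real orthonormal basis of the eigenspace. By (5) and dominated convergence, we may differentiate $\operatorname{Tr}e^{-t\Delta}$ one eigenspace at a time. Let $H_t(x,x')$ be the heat kernel, and write $\partial=\partial_\xi$, $\partial'=\partial_{\xi'}$. We obtain
$$\frac1t\,\delta\operatorname{Tr}e^{-t\Delta}=8\operatorname{Re}\big\langle\mu,\partial\partial'H_t|_{x'=x}\big\rangle-\partial_t\int\rho\,H_t(x,x)\,dA.\tag{6}$$
Both integrands are supported away from the cone points.

**Step 2: subtracting the Euclidean kernel.** On a flat disc $U$ put
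$$R_t=H_t-H^0_t,\qquad H_t^0=\frac1{4\pi t}e^{-|\xi-\xi'|^2/4t},$$
and set $R_t=0$ for $t\le0$. Both kernels are nonnegative and have integral at most $\operatorname{Area}(U)$ over $U\times U$. Both solve $2\partial_tH=(\nabla_\xi^2+\nabla_{\xi'}^2)H$, and they have the same distributional limit as $t\downarrow0$. Hence $R$ is a distributional solution of this equation on all of $\mathbb R\times U\times U$.

By interior regularity, $R$ is smooth across $t=0$. Its derivatives on compact sets are bounded in terms of the size of $U$ alone, so these bounds are locally uniform in $u$.

Put $r(t)=\operatorname{Tr}e^{-t\Delta}-A/(4\pi t)$. On the diagonal, $H_t^0=1/(4\pi t)$ and $\partial\partial'H^0_t=0$. So (6) becomes
$$\frac{\delta r(t)}t=8\operatorname{Re}\big\langle\mu,\partial\partial'R_t|_{x'=x}\big\rangle-\partial_t\int\rho\,R_t(x,x)\,dA.\tag{7}$$
In particular $\delta r=O(t)$ as $t\to0$. By (5), $\delta r=O(1/t)$ as $t\to\infty$. Both bounds are locally uniform in $u$.

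**Step 3: the zeta function.** First apply Step 2 to the family $e^um$, trivialized as in Lemma 1. For this family $\delta r=-tr'(t)$. Thus $r'$ is bounded near $0$, and $r(t)=r(0)+O(t)$.

The Mellin formula $\Gamma(s)\zeta(s)=\int_0^\infty t^{s-1}(\operatorname{Tr}e^{-t\Delta}-1)\,dt$ therefore continues $\zeta$ to $s=0$. It gives
$$\zeta'(0)=\int_0^1\big(r(t)-r(0)\big)\frac{dt}t+\int_1^\infty\big(r(t)-1\big)\frac{dt}t+\gamma\,\big(r(0)-1\big),$$
where $\gamma$ is Euler's constant.

Now return to a general family. The bound $\delta r=O(t)$ shows that $r(0)$ does not depend on $u$. The two bounds of Step 2 allow differentiation under the integrals, so $\delta\log\det\Delta=-\int_0^\infty\delta r\,dt/t$. As $t$ goes from $0$ to $\infty$, $R_t(x,x)$ goes from $0$ to $1/A$. Integrating (7) thus gives
$$\delta\log\det\Delta=\frac{\delta A}A-8\operatorname{Re}\Big\langle\mu,\int_0^\infty\partial\partial'R_t|_{x'=x}\,dt\Big\rangle.\tag{8}$$

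**Step 4: the Green function.** Let $G=\int_0^\infty(H_t-1/A)\,dt$. Let $f$ be smooth, of mean zero, and supported away from the cone points. The function
$$-\frac1{2\pi}\int\log\|E\|(\cdot,x')\,f(x')\,dA(x')$$
is smooth on $X$, so it lies in the form domain. Its Laplacian is $f$: off the diagonal, the Laplacian of $\log\|E\|(\cdot,x')$ does not depend on $x'$, and $f$ has mean zero. So this function equals $\int Gf\,dA$ up to a constant.

It follows that $G+\frac1{2\pi}\log\|E\|$ is a function of $x$ plus a function of $x'$. Therefore
$$\partial\partial'G=-\frac1{4\pi}W(x,x')+\frac14\,v(x)^TY^{-1}v(x').$$
Direct integration gives $\int_0^\infty\partial\partial'H^0_t\,dt=-1/\big(4\pi(\xi-\xi')^2\big)$.

The integral $\int_0^\infty\partial\partial'R_t\,dt$ is continuous across the diagonal, because its integrand is smooth at $t=0$ and locally uniformly $O(t^{-3})$ at infinity. Subtracting the last two formulas and using (a), we get
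$$\int_0^\infty\partial\partial'R_t|_{x'=x}\,dt=-\frac{S_m}{24\pi}+\frac14\,v^TY^{-1}v.$$
By (3), $\delta\log\det Y=-2\operatorname{Re}\langle\mu,v^TY^{-1}v\rangle$. Substituting into (8) finishes the proof. ∎

## 4. Variation of the theta expression

**Proposition 2.** $\displaystyle\delta\log Z^{4/3}=\frac1{3\pi}\operatorname{Re}\langle\mu,S_w\rangle.$

*Proof.* For $g=1$ we have $E=\theta_1(z'-z)/\theta_1'(0)$, where $\theta_1$ is the odd Jacobi theta function and $\theta_1'(0)=2\pi\eta^3$. By (a) and the heat equation for $\theta_1$,
$$S_w=-2\,\frac{\theta_1'''(0)}{\theta_1'(0)}\,v^2=-24\pi i\,(\log\eta)'(B)\,v^2.$$
The claim now follows from (3).

Let $g\ge2$. Work in an admissible polygon and in the coordinate $z$. Let $\nu=M^{-1}v$ be the basis of holomorphic differentials dual to evaluation at $p_1,\dots,p_g$. With $\theta$ and its derivatives evaluated at $e$, put
$$J=\omega+\sum\frac{\theta_\alpha}\theta v_\alpha,\qquad 
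T=\frac{\omega^2}2+\omega\sum\frac{\theta_\alpha}\theta v_\alpha+\frac12\sum\frac{\theta_{\alpha\beta}}\theta v_\alpha v_\beta,\qquad 
L=\sum_{\beta=1}^g\nu_\beta\,W(\cdot,p_\beta).$$
Lemma 2 and (b) give $\delta\log(\theta(e)\Pi)=-\frac1\pi\langle\mu,T\rangle$ and $\delta\log\det M=-\frac1\pi\langle\mu,L\rangle$. So, by (2),
$$\delta\log Z=-\frac1\pi\operatorname{Re}\langle\mu,T-L\rangle.\tag{9}$$

We claim that
$$T-L=-\tfrac14S_w+\tfrac12J_z.\tag{10}$$
This implies the proposition. Indeed, evaluated in $z$, $J$ is a meromorphic function on $X$ with poles only at the $a_i$. The form $\delta w$ is closed and vanishes near these points. Hence $2i\langle\mu,J_z\rangle=\int_X\delta w\wedge dJ=0$ by Stokes' theorem, and (9) becomes $\delta\log Z=\frac1{4\pi}\operatorname{Re}\langle\mu,S_w\rangle$.

To prove (10), we write one differential in two ways. Fix a non-special point $x'$ and put $\omega_{x'}=d\log\big(E(x',\cdot)/E(p_0,\cdot)\big)$. Then
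$$\frac{\theta(e+\mathcal A(x)-\mathcal A(x'))}{\theta(e)\,E(x',x)}\,\exp\Big(\int_{x'}^x\omega\Big)\,w(x)=\omega_{x'}(x)-\sum_{\beta=1}^g\omega_{x'}(p_\beta)\,\nu_\beta(x).\tag{11}$$

To verify (11), compare divisors. The right side has simple poles at $x'$ and $p_0$ and vanishes at $p_1,\dots,p_g$. Its divisor is therefore $p_1+\dots+p_g+D-x'-p_0$, with $D$ effective of degree $g$. By (c), $e-\mathcal A(x')\equiv-\mathcal A(D)-K$. The theta function in the numerator is nonzero at $x=x'$, so by (c) its divisor is $D$.

At $Q_l$, the exponential and $1/E(x',x)$ (evaluated in $z$) each behave like $y_l^{-1/2}$. Together they cancel the zero of $w$. The exponential also supplies the zeros $p_1,\dots,p_g$ and the pole $p_0$. So both sides have the same divisor.

By (b) and the equality $e=\sum n_i\mathcal A(a_i)$, the left side has single-valued modulus. The ratio of the two sides is thus constant, by the maximum principle. Both have residue $1$ at $x'$, which proves (11).

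Now fix $x$ and put $h=z(x')-z(x)$. Taylor's formula gives
$$\frac{\theta\big(e-\int_x^{x'}v\big)}{\theta(e)}\exp\Big(-\int_x^{x'}\omega\Big)=1-Jh+\big(T-\tfrac12J_z\big)h^2+O(h^3).$$
By (a), the left side of (11) is therefore
$$-\frac1h+J-\Big(T-\frac{J_z}2+\frac{S_w}{12}\Big)h+O(h^2).$$
The $h$-derivative of the right side of (11) is
$$W(x,x')-\sum_\beta W(p_\beta,x')\,\nu_\beta(x)=\frac1{h^2}+\frac{S_w}6-L+O(h).$$
Comparing constant terms in the $h$-derivatives gives $-T+\frac12J_z-\frac1{12}S_w=\frac16S_w-L$. This is (10). ∎

## 5. Variation of the local factors

Put $\Phi=\sum_kb_k\log|\mathbf f_k|$ and $\Psi=\sum_l\log|\mathbf g_l|$.

**Proposition 3.** $\displaystyle\frac16\,\delta(\Psi-\Phi)=\frac1{3\pi}\operatorname{Re}\langle\mu,S_m-S_w\rangle.$

*Proof.* Write $m=e^{2\varphi}|w|^2$. A flat coordinate $\xi(z)$ for $m$ satisfies $\xi''/\xi'=2\varphi_z$. So (a) gives
$$S_m-S_w=-\{\xi,z\}\,dz^2=2(\varphi_z^2-\varphi_{zz})\,dz^2.\tag{12}$$
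The function $\varphi$ is harmonic away from the $P_k$ and $Q_l$. Near these points, respectively,
$$\varphi=b_k\log|x_k|-\log|f_k(x_k)|,\qquad \varphi=-\log|y_l|+\log|g_l(y_l)|.\tag{13}$$
By Green's formula, every smooth function $\psi$ on $X$ satisfies
$$\int\varphi\,\psi_{z\bar z}\,d^2z=\frac\pi2\Big(\sum_kb_k\psi(P_k)-\sum_l\psi(Q_l)\Big).\tag{14}$$
We apply this twice. Integration by parts against $\mu$ produces no boundary terms, since $\mu$ vanishes near the special points.

First write $\delta w=s\,dz+\mu\,d\bar z$. This form is closed, so $s_{\bar z}=\mu_z$. The function $s$ is smooth, vanishes near the $Q_l$, and satisfies $s(P_k)=\delta\log\mathbf f_k$. Hence
$$2\operatorname{Re}\langle\mu,\varphi_{zz}\rangle=2\operatorname{Re}\int\varphi\,s_{z\bar z}\,d^2z=\pi\,\delta\Phi.\tag{15}$$

Next, away from the special points, the form $\chi=\varphi_z\,dz$ is closed for every $u$, and $d\varphi=\chi+\bar\chi$. Write $\delta\chi=\sigma\,dz+\mu\varphi_z\,d\bar z$. Then $\sigma_{\bar z}=(\mu\varphi_z)_z$ and $(\delta\varphi)_z=\sigma+\overline{\mu\varphi_z}$. Therefore
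$$(\delta\varphi)_{z\bar z}=2\operatorname{Re}\,(\mu\varphi_z)_z.$$
By (13), $\delta\varphi$ is smooth on $X$, with values $-\delta\log|\mathbf f_k|$ at $P_k$ and $\delta\log|\mathbf g_l|$ at $Q_l$. Hence
$$2\operatorname{Re}\langle\mu,\varphi_z^2\rangle=-\int\varphi\,(\delta\varphi)_{z\bar z}\,d^2z=\frac\pi2\,\delta(\Phi+\Psi).\tag{16}$$

Subtracting (15) from (16) and using (12) gives $\operatorname{Re}\langle\mu,S_m-S_w\rangle=\frac\pi2\,\delta(\Psi-\Phi)$. ∎

## 6. Proof of the theorem

By Propositions 1–3, the quantity
$$\log\frac{\det\Delta}{A\det Y}-\log Z^{4/3}-\frac{\Psi-\Phi}6$$
has zero derivative along every smooth path of configurations. By Lemma 1, it depends only on $b_1,\dots,b_N$. This is (1) with $Z^{4/3}$ in place of $|\tau|^2$, and it settles the case $g=1$.

For $g\ge2$ it also shows that $Z$ does not depend on $p_0,\dots,p_g$. Fix an admissible polygon. Let $p_0=P$ be a point other than the $P_k$, the $Q_l$ and the Weierstrass points. Let $p_1,\dots,p_g\to P$ in (2), and put $\varepsilon_\beta=z(p_\beta)-z(P)$.

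We have $e=K^P+\sum_\beta\int_P^{p_\beta}v$. By (c), $\theta(e)$ vanishes whenever some $\varepsilon_\beta=0$. So it is divisible by $\varepsilon_1\cdots\varepsilon_g$, and the quotient tends to the mixed derivative $\partial_{\varepsilon_1}\cdots\partial_{\varepsilon_g}\theta(e)$ at $\varepsilon=0$. That is,
$$\frac{\theta(e)}{\prod_\beta E(P,p_\beta)}\longrightarrow\sum\theta_{\alpha_1\dots\alpha_g}(K^P)\,v_{\alpha_1}(P)\cdots v_{\alpha_g}(P).$$
Taylor's formula and the Vandermonde determinant give
$$\frac{\det M}{\prod_{1\le\beta<\beta'\le g}E(p_\beta,p_{\beta'})}\longrightarrow\frac{\det\big(v_\beta^{(\alpha-1)}(P)\big)}{c_g}\ne0,\qquad c_g=\prod_{j=0}^{g-1}j!\,.$$
The remaining factors of $|\Pi|$ tend to $\prod_l|E(P,Q_l)|^{(1-g)/2}\prod_{l<l'}|E(Q_l,Q_{l'})|^{1/4}$. Since $w(P)=1$ in the coordinate $z$, we conclude that
$$Z=c_g\,|\mathcal F|\prod_{l<l'}|E(Q_l,Q_{l'})|^{1/4}=c_g\,|\tau|^{3/2}.$$
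This extends to the excluded points $P$ by continuity. Thus $|\tau|$ is independent of $P$ and of the polygon, and $Z^{4/3}=c_g^{4/3}|\tau|^2$. Since the $b_k$ determine $g$, formula (1) follows. ∎

**Remark.** Take $m=|w|^2$ and omit the points $P_k$. The same argument, using only Propositions 1 and 2, gives the Kokotov–Korotkin formula $\det\Delta=C_g\,A\det Y\,|\tau|^2$ for differentials with simple zeros. As in [Ko] and [KK], the constants are not evaluated.
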